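\documentclass[11pt]{amsart}
\usepackage[text={450pt,575pt},headheight=9pt,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ob}{\operatorname{ob}}

\title{Unobstructedness of Affine Terminal Gorenstein Toric Varieties}
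\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Filip and Zalar showed that affine terminal Gorenstein toric varieties are unobstructed up to dimension four. We give a short proof which works in every dimension. It rests on one observation: the bracket of two vector fields preserving a homogeneous volume form of degree \(r\) has no component of degree \(-r\).
\end{abstract}

\maketitle

\section{Introduction}

A basic question about a singularity is whether its infinitesimal deformations can always be continued. If every deformation of \(X\) over a local Artinian algebra lifts across every small extension, then \(X\) is called \emph{unobstructed}. The model result is the Bogomolov--Tian--Todorov theorem \cite{Tia87,Tod89}: a compact Calabi--Yau manifold is unobstructed, although its obstruction space is often nonzero.

Affine Gorenstein toric varieties also carry a volume form, but they can be obstructed. This happens already for isolated threefold singularities, whose miniversal bases were found by Altmann \cite{Alt97}; see \cite{Fil26} for a recent extension of that work. The obstruction space \(T^2_X\) was described combinatorially by Altmann and Sletsj{\o}e \cite{AS98}, and Altmann and van Straten \cite{AvS00} gave conditions under which it vanishes.

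Filip and Zalar \cite[Theorem~5.3]{FZ26} proved that an affine terminal Gorenstein toric variety \(X\) is unobstructed if \(\dim X\leq4\). For fourfolds, \cite{AvS00} shows that \(T^2_X\) is concentrated in degree \(-R^*\), where \(R^*\) is the Gorenstein degree, but this component can be nonzero. Filip and Zalar determine which degrees of the tangent space \(T^1_X\) add up to \(-R^*\), and remove the corresponding obstructions by writing down equations and relations for two-parameter families. They then enlarge their families until these exhaust \(T^1_X\), which may have infinite dimension.

In this paper we give a simpler proof, which needs no bound on the dimension; see Theorem~\ref{th main}. We start with an arbitrary deformation and show directly that its obstruction class is zero. No family is constructed, and neither \(T^1_X\) nor \(T^2_X\) is computed. In particular, no result of \cite{AS98,AvS00,FZ26} is used.

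The strategy is as follows. Let \(P\) be the polytope of \(X\), and let \(U\subset X\) be the union of the orbits of codimension at most two. Then \(U\) is smooth, and it suffices to lift the deformation on \(U\). The obstruction lies in the second cohomology of the tangent sheaf, and we examine its component in each degree \(-r\), viewing \(r\) as an affine function on \(P\). If \(r\leq1\) on \(P\), this component is detected on the chart of the face where \(r=1\). There we have a volume form of degree \(r\), and the gluing maps can be chosen to preserve it. The obstruction cocycle is then a sum of brackets of divergence-free vector fields, and such brackets have no component of degree \(-r\). If \(r\) exceeds one somewhere on \(P\), the component is detected on the charts of the two-dimensional faces. These are complete intersections, so it vanishes again.

Several ingredients are classical. The passage to \(U\) is due to Schlessinger \cite{Sch71}. The normalisation of the volume form is a formal version of Moser's argument \cite{Mos65}, and the statement on brackets is a toric form of the Tian--Todorov lemma. \v{C}ech cocycles and the Baker--Campbell--Hausdorff formula were applied to toric deformations by Ilten and Robins \cite{IR24}. The division of the degrees into the two cases above comes from the description of \(T^2_X\) in \cite[Theorem~6.6]{AvS00}. Our contribution is to notice that the Tian--Todorov argument applies in exactly the degrees which that description leaves open.

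Section~\ref{sec prelim} fixes notation and recalls the reduction to \(U\). Section~\ref{sec volume} contains the argument with volume forms, and Section~\ref{sec space} shows on which charts each degree is detected. The two are combined in Section~\ref{sec main}.

\section{Preliminaries}\label{sec prelim}

\subsection{The setup}

The ground field is \(\CC\). Let \(N\) be a lattice, let \(n\) be the rank of \(\widetilde N:=N\oplus\ZZ\), and let \(\widetilde M\) be the dual of \(\widetilde N\). For a lattice polytope \(P\subset N_{\RR}\), let \(\sigma\) be the cone spanned by the vectors \(a_v:=(v,1)\), where \(v\) runs over the vertices of \(P\), and put
\[
X_P:=\Spec\CC[\sigma^\vee\cap\widetilde M].
\]
We do not require \(P\) to be full-dimensional, so every affine Gorenstein toric variety other than a torus has this form. A degree \(r\in\widetilde M\) gives the affine function \(\varphi_r(x):=\langle r,(x,1)\rangle\) on \(P\). The Gorenstein degree \(R^*=(0,1)\) has \(\varphi_{R^*}=1\).

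The cone over a face \(F\) of \(P\) defines an affine open subset \(X_F\subset X_P\). We allow the empty face, for which \(X_\emptyset\) is the torus. Thus \(X_F\cap X_G=X_{F\cap G}\). Put
\[
U_F:=\bigcup_{G\subset F,\ \dim G\leq1}X_G,
\qquad
U:=U_P.
\]
The complement \(Z\) of \(U_F\) in \(X_F\) has codimension at least three, and \(X_F\) is Cohen--Macaulay \cite[Theorem~9.2.9]{CLS11}. Hence \(H^i_Z(X_F,\cO)=0\) for \(i\leq2\), which means that
\begin{equation}\label{eq depth}
H^0(U_F,\cO)=H^0(X_F,\cO),
\qquad
H^1(U_F,\cO)=0.
\end{equation}

Put \(W:=\widetilde N\otimes\CC\). For \(b\in W\), let \(\partial_b\) be the derivation \(\chi^m\mapsto\langle m,b\rangle\chi^m\). The vector fields on the torus form the \(\widetilde M\)-graded Lie algebra
\[
\Theta=\bigoplus_{m\in\widetilde M}\Theta(m),
\qquad
\Theta(m)=\{\chi^m\partial_b\mid b\in W\}.
\]
We write \(\cT\) for the tangent sheaf. Its sections on any \(X_F\) form a graded subspace \(\Theta_F\subset\Theta\), so the groups \(H^i(U_F,\cT)\) are graded as well.

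\subsection{Terminal singularities}

The variety \(X_P\) is terminal if and only if \(P\) is \emph{empty}, meaning that every lattice point of \(P\) is a vertex \cite[Proposition~11.4.12]{CLS11}. From now on, \(P\) is empty. The following description of the small charts is well known.

\begin{lemma}\label{lem charts}
For every edge \(E\) of \(P\), one has \(X_E\cong\mathbb A^2\times(\CC^*)^{n-2}\). For every two-dimensional face \(\varepsilon\), the variety \(X_\varepsilon\) is unobstructed.
\end{lemma}

\begin{proof}
An edge \([v,w]\) has lattice length one, so \(a_v,a_w\) extend to a basis of \(\widetilde N\).

By Pick's formula, any three vertices of \(\varepsilon\) span a triangle of area \(\frac12\). We may therefore take three consecutive vertices to be \((1,0),(0,0),(0,1)\). A further vertex \((p,q)\) lies in the positive quadrant and forms triangles of areas \(\frac p2\) and \(\frac q2\) with the edges at the origin, so it equals \((1,1)\). Thus \(X_\varepsilon\) is the product of a torus with \(\mathbb A^3\) or with the hypersurface \(x_1x_2=x_3x_4\). In both cases it is an affine complete intersection, and these are unobstructed \cite[Section~3.1]{Ser06}.
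\end{proof}

In particular, \(U\) is smooth. If \(\dim P\leq1\), then \(X_P\) is smooth and affine, hence unobstructed. So we also assume that \(\dim P\geq2\).

\subsection{Deformation theory}

Throughout, \(B'\to B\) is a \emph{small extension}: a surjection of local Artinian \(\CC\)-algebras with residue field \(\CC\), whose kernel \(J\) satisfies \(\fm_{B'}J=0\). We first recall Schlessinger's reduction to an open subset.

\begin{lemma}\label{lem sections}
Let \(\cU\) be a deformation of \(U_F\) over \(B\), and let \(\cL\) be a line bundle on \(\cU\) which is trivial on \(U_F\). Then \(H^0(\cL)\) is flat over \(B\), and \(H^0(\cL)\otimes_BK=H^0(\cL\otimes_BK)\) for every finite \(B\)-module \(K\).
\end{lemma}

\begin{proof}
By \eqref{eq depth} and induction on the length of \(K\), we have \(H^1(\cL\otimes_BK)=0\). So the functor \(K\mapsto H^0(\cL\otimes_BK)\) is exact. Applying it to a free presentation of \(K\) gives the formula, and its exactness then gives flatness.
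\end{proof}

\begin{corollary}\label{cor reduction}
A deformation \(\cX\) of \(X_P\) over \(B\) lifts to \(B'\) if its restriction \(\cU\) to \(U\) does.
\end{corollary}

\begin{proof}
Let \(\cU'\) lift \(\cU\). By Lemma~\ref{lem sections}, the algebra \(H^0(\cO_{\cU'})\) is flat over \(B'\) and reduces to \(H^0(\cO_{\cU})\) over \(B\). The restriction \(H^0(\cO_{\cX})\to H^0(\cO_{\cU})\) is a map of flat \(B\)-modules which, by \eqref{eq depth}, is bijective modulo \(\fm_B\). It is therefore bijective, and \(\Spec H^0(\cO_{\cU'})\) lifts \(\cX\).
\end{proof}

Next we recall the obstruction class of a deformation \(\mathcal Y\) over \(B\) of a smooth variety \(Y\); see \cite[Section~1.2]{Ser06}. The deformation is trivial on each member of an affine open cover \((Y_i)\). A choice of trivialisations gives gluing automorphisms \(e^{\xi_{ij}}\), where
\[
\xi_{ij}=-\xi_{ji}\in H^0(Y_i\cap Y_j,\cT)\otimes\fm_B,
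\qquad
e^{\xi_{ij}}e^{\xi_{jk}}e^{\xi_{ki}}=1.
\]
Choose lifts \(\xi'_{ij}=-\xi'_{ji}\) with coefficients in \(\fm_{B'}\). Then
\begin{equation}\label{eq cocycle}
o_{ijk}:=\log\bigl(e^{\xi'_{ij}}e^{\xi'_{jk}}e^{\xi'_{ki}}\bigr)
\end{equation}
is a \v{C}ech cocycle with values in \(\cT\otimes J\). Its class \(\ob(\mathcal Y)\in H^2(Y,\cT)\otimes J\) is independent of all choices and is compatible with restriction to open subsets. It vanishes if and only if \(\mathcal Y\) lifts to \(B'\).

\section{Obstructions in the degree of a volume form}\label{sec volume}

Fix \(r\in\widetilde M\). Let \(t_1,\ldots,t_n\) be the characters of a basis of \(\widetilde M\), and put
\[
\omega:=\chi^r\,\frac{dt_1}{t_1}\wedge\cdots\wedge\frac{dt_n}{t_n},
\qquad
\fg:=\{\xi\in\Theta\mid L_\xi\omega=0\},
\]
where \(L_\xi\) is the Lie derivative. Thus \(\fg\) is the Lie algebra of divergence-free vector fields. Let \(\pi\colon\Theta\to\Theta(-r)\) be the projection.

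\begin{lemma}\label{lem bracket}
One has \(\pi([\fg,\fg])=0\).
\end{lemma}

\begin{proof}
Since \(L_{\chi^m\partial_b}\omega=\langle m+r,b\rangle\chi^m\omega\), the space \(\fg\) is spanned by the fields \(\chi^m\partial_b\) with \(\langle m+r,b\rangle=0\). The bracket of two such fields is
\[
[\chi^m\partial_b,\chi^{m'}\partial_{b'}]
=
\chi^{m+m'}\bigl(\langle m',b\rangle\partial_{b'}-\langle m,b'\rangle\partial_b\bigr).
\]
If \(m+m'=-r\), then \(\langle m',b\rangle=-\langle m+r,b\rangle=0\), and likewise \(\langle m,b'\rangle=0\).
\end{proof}

\begin{proposition}\label{prop volume}
Let \(F\) be a face of \(P\) on which \(\varphi_r=1\), and let \(\cU\) be a deformation of \(U_F\) over \(B\). Then the component of \(\ob(\cU)\) in degree \(-r\) is zero.
\end{proposition}

\begin{proof}
If \(\dim F\leq1\), then \(U_F\) is affine and \(\ob(\cU)=0\). Otherwise we cover \(U_F\) by the charts \(X_E\) of the edges of \(F\). In monomial coordinates,
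\[
X_E=\Spec\CC[x_1,x_2,x_3^{\pm1},\ldots,x_n^{\pm1}].
\]
Since \(\varphi_r=1\) on \(E\), both \(x_1\) and \(x_2\) occur in \(\chi^r\) with exponent one. Hence \(\omega=\pm g\,dx_1\wedge\cdots\wedge dx_n\) for a Laurent monomial \(g\) in \(x_3,\ldots,x_n\). In particular, \(\omega\) trivialises \(\Omega^n_{U_F}\). By Lemma~\ref{lem sections}, it lifts to a section \(\widetilde\omega\) of \(\Omega^n_{\cU/B}\).

In a trivialisation of \(\cU\) on \(X_E\), we have \(\widetilde\omega=f\omega\) with \(f\equiv1\) modulo \(\fm_B\). As \(f\) is a polynomial in \(x_1\), the substitution
\[
x_1\longmapsto\int_0^{x_1}f\,dx_1,
\qquad
x_j\longmapsto x_j\quad(j\geq2)
\]
is well defined. It is the identity modulo \(\fm_B\), hence an automorphism, and it pulls \(\omega\) back to \(f\omega\). We may therefore choose the trivialisations so that \(\widetilde\omega=\omega\) in each of them. The gluing automorphisms \(e^{\xi_{ij}}\) then fix \(\omega\), and taking logarithms gives \(\xi_{ij}\in\fg\otimes\fm_B\).

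Choose a \(\CC\)-linear section \(s\colon\fm_B\to\fm_{B'}\), and take the lifts \(\xi'_{ij}:=(1\otimes s)\xi_{ij}\in\fg\otimes\fm_{B'}\). By the Baker--Campbell--Hausdorff formula, the logarithm of a product of exponentials is the sum of the exponents plus a linear combination of iterated brackets. By Lemma~\ref{lem bracket}, the map \(\pi\) kills these brackets. Using this first over \(B'\) and then over \(B\), we find for the cocycle \eqref{eq cocycle} that
\[
\begin{aligned}
\pi(o_{ijk})
&=\pi(\xi'_{ij}+\xi'_{jk}+\xi'_{ki})
=(1\otimes s)\,\pi(\xi_{ij}+\xi_{jk}+\xi_{ki})\\
&=(1\otimes s)\,\pi\bigl(\log(e^{\xi_{ij}}e^{\xi_{jk}}e^{\xi_{ki}})\bigr)=0.
\end{aligned}
\]
Since \(\pi(o_{ijk})\) represents the component of \(\ob(\cU)\) in degree \(-r\), the claim follows.
\end{proof}

\begin{example}
Let \(P=[0,e_1]+\operatorname{conv}\{0,e_2,e_3,e_1+e_2+e_3\}\subset\RR^3\). This is the running example of \cite{FZ26}. It is shown there that \(T^2_{X_P}(-R^*)\cong\CC\), and that two opposite square facets give first-order deformations whose degrees add up to \(-R^*\). Their mixed quadratic obstruction is removed in \cite{FZ26} by a two-parameter family. Its vanishing is also a special case of Proposition~\ref{prop volume}, with \(r=R^*\) and \(F=P\).
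\end{example}

\section{The obstruction space}\label{sec space}

We now determine on which charts a homogeneous class in \(H^2(U,\cT)\) is detected. The outcome is a counterpart for \(U\) of \cite[Theorem~6.6]{AvS00}. Fix \(r\in\widetilde M\), orient the edges of \(P\), and for a vertex \(v\) put
\[
W_v:=
\begin{cases}
W,&\varphi_r(v)\leq0,\\
\CC a_v,&\varphi_r(v)=1,\\
0,&\varphi_r(v)\geq2.
\end{cases}
\]
Extending \(a_v\) to a basis of \(\widetilde N\) gives \(X_v=\Spec\CC[x_1,x_2^{\pm1},\ldots,x_n^{\pm1}]\). The module \(\Theta_v\) is free on \(\partial/\partial x_1=x_1^{-1}\partial_{a_v}\) and the fields \(x_j\,\partial/\partial x_j\) with \(j\geq2\). Since \(\chi^{-r}\) has order \(-\varphi_r(v)\) in \(x_1\), it follows that
\begin{equation}\label{eq Wv}
\Theta_v(-r)=\{\chi^{-r}\partial_b\mid b\in W_v\}.
\end{equation}

\begin{lemma}\label{lem cokernel}
For every face \(F\) of \(P\), the space \(H^2(U_F,\cT)(-r)\) is the cokernel of
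\[
\bigoplus_{v\in F}W/W_v\longrightarrow\bigoplus_{[v,w]\subset F}W/(W_v+W_w),
\qquad
(b_v)\longmapsto(b_w-b_v),
\]
where the sums run over the vertices and the edges of \(F\). Restriction to a smaller face is given by dropping the summands outside that face.
\end{lemma}

\begin{proof}
We use the Cousin complex of the orbit stratification, cf.\ \cite{Kem78}. This is the complex of quasi-coherent sheaves on \(X_P\) associated with the graded modules
\[
\Theta\longrightarrow\bigoplus_v\Theta/\Theta_v\longrightarrow\bigoplus_{[v,w]}\Theta/(\Theta_v+\Theta_w),
\]
where the maps are the diagonal and the difference. Its summands are indexed by the faces \(G\) of dimension at most one, including \(\emptyset\). The summand of \(G\) is the direct image of a sheaf on \(X_G\) supported on the closed orbit of \(X_G\). Since \(U_F\cap X_G=X_{F\cap G}\) is affine, this summand has no higher cohomology on \(U_F\). Its sections on \(U_F\) are the whole module if \(G\subset F\), and zero otherwise.

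In particular, on the chart of an edge \(E=[v,w]\) the complex becomes
\[
\Theta\longrightarrow\Theta/\Theta_v\oplus\Theta/\Theta_w\longrightarrow\Theta/(\Theta_v+\Theta_w),
\]
which is a resolution of \(\Theta_v\cap\Theta_w\). This intersection is \(\Theta_E\), because the complement of \(X_v\cup X_w\) in \(X_E\) has codimension two. So on \(U\) the complex resolves \(\cT\), and its sections on \(U_F\) compute \(H^\bullet(U_F,\cT)\). Now take degree \(-r\) and use \eqref{eq Wv}.
\end{proof}

\begin{proposition}\label{prop detect}
The following restriction maps are injective.
\begin{enumerate}
\item If \(\varphi_r\leq1\) on \(P\), and \(F\) is the possibly empty face on which \(\varphi_r=1\), the map
\[
H^2(U,\cT)(-r)\longrightarrow H^2(U_F,\cT)(-r).
\]
\item If \(\varphi_r(v)\geq2\) for some vertex \(v\), the map
\[
H^2(U,\cT)(-r)\longrightarrow\bigoplus_{\dim\varepsilon=2}H^2(U_\varepsilon,\cT)(-r).
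\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We have \(W_v=W\) for \(v\notin F\), so the summands dropped in Lemma~\ref{lem cokernel} are zero.

(2) Represent a class in the kernel by vectors \(c_{vw}=-c_{wv}\in W\). We must find \(b_v\in W\) such that
\begin{equation}\label{eq system}
b_w-b_v\equiv c_{vw}\pmod{W_v+W_w}
\end{equation}
on every edge \([v,w]\). By assumption, there is a solution \(b^\varepsilon\) on each two-dimensional face \(\varepsilon\), and we are free to add a constant to it. Call a vertex \(v\) \emph{high} if \(\varphi_r(v)\geq2\). Then \(W_v=0\), so along a path of high vertices any two solutions differ by a constant.

Choose an affine function \(\psi\) close to \(\varphi_r\) which separates the vertices and preserves all strict inequalities between their \(\varphi_r\)-values. We treat the vertices with \(\varphi_r\geq1\) in order of decreasing \(\psi\). We define \(b_v\) so that \eqref{eq system} holds on every edge which joins two treated vertices and has a high endpoint. At the first vertex, take \(b_v=0\).

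Let \(v\) be a later vertex. Put \(\ell:=\psi\) if \(v\) is high, and \(\ell:=\varphi_r\) otherwise. In both cases, the vertices with \(\ell>\ell(v)\) are exactly the high vertices treated before \(v\). So we need
\[
b_v\equiv b_w-c_{vw}\pmod{W_v}
\qquad\text{for all neighbours }w\text{ of }v\text{ with }\ell(w)>\ell(v),
\]
and we must check that the right-hand side is independent of \(w\). The vertices of a polytope lying in an open half-space span a connected subgraph, since each has an increasing edge path to the face on which the defining function is maximal. Apply this to the vertex figure of \(P\) at \(v\). It shows that we need only compare two such neighbours \(w,w'\) when \([v,w]\) and \([v,w']\) are edges of a two-dimensional face \(\varepsilon\). In that case \(\ell>\ell(v)\) on \(\varepsilon\setminus\{v\}\), so the other vertices of \(\varepsilon\) form a path of high vertices, all treated already. We may assume that \(b^\varepsilon=b\) on this path. Then
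\[
b_w-c_{vw}\equiv b^\varepsilon_v\equiv b_{w'}-c_{vw'}\pmod{W_v},
\]
as required.

If \(\varphi_r(v)\leq0\), put \(b_v=0\). The edges at such a vertex impose no condition, since \(W_v=W\).

It remains to check \eqref{eq system} on an edge \(E=[v,w]\) on which \(\varphi_r=1\). Modulo the direction of \(E\), the cone spanned by \(P-v\) is pointed, and its rays correspond to the two-dimensional faces containing \(E\). Since \(\varphi_r\) is not maximal on \(E\), it increases along one of these rays. The vertices of the corresponding face \(\varepsilon\) other than \(v,w\) form a path of high vertices, and we may again assume that \(b^\varepsilon=b\) on it. Both \(v\) and \(w\) have a neighbour on this path, so \(b_v-b^\varepsilon_v\in W_v\) and \(b_w-b^\varepsilon_w\in W_w\). Since \(b^\varepsilon\) satisfies \eqref{eq system} on \(E\), so does \(b\).
\end{proof}

\section{Unobstructedness of affine terminal Gorenstein toric varieties}\label{sec main}

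\begin{theorem}\label{th main}
Affine terminal Gorenstein toric varieties are unobstructed in every dimension.
\end{theorem}

\begin{proof}
By Section~\ref{sec prelim}, it suffices to consider \(X_P\) with \(P\) empty and \(\dim P\geq2\). Let \(\cX\) be a deformation of \(X_P\) over \(B\), and let \(B'\to B\) be a small extension. For \(r\in\widetilde M\), let \(o_r\) be the component of \(\ob(\cX|_U)\) in degree \(-r\).

Suppose that \(\varphi_r\leq1\) on \(P\), and let \(F\) be the face on which \(\varphi_r=1\). By Proposition~\ref{prop volume}, the class \(o_r\) restricts to zero on \(U_F\). Hence \(o_r=0\) by Proposition~\ref{prop detect}(1).

Otherwise \(\varphi_r(v)\geq2\) for some vertex \(v\). By Lemma~\ref{lem charts}, the deformation \(\cX\) lifts on \(X_\varepsilon\) for every two-dimensional face \(\varepsilon\), so \(o_r\) restricts to zero on every \(U_\varepsilon\). Hence \(o_r=0\) by Proposition~\ref{prop detect}(2).

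Thus \(\cX|_U\) lifts to \(B'\), and so does \(\cX\) by Corollary~\ref{cor reduction}.
\end{proof}

The emptiness of \(P\) entered only through Lemma~\ref{lem charts}. The same proof therefore gives the following statement for any lattice polytope \(P\) whose edges have lattice length one: a deformation of \(X_P\) lifts across a small extension if and only if it lifts on \(X_\varepsilon\) for every two-dimensional face \(\varepsilon\).

\end{document}
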